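\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\proof{\noindent\textbf{Proof:} }
\def\qed{\hfill$\Box$\medskip}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\begin{document}

\title{A short proof of the large deviations for local times and
intersection local times of fractional Brownian motions and
Riemann--Liouville processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Li, Rosi\'nski and Shao found the logarithmic upper tails of the local
times and intersection local times of fractional Brownian motions and
Riemann--Liouville processes. We derive their four theorems from one short
argument about finite-dimensional Gaussian densities, and we correct one of
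their explicit bounds. The argument rests on three facts: (1) the moments are
powers of $L^p$ norms of mixtures of these densities, the local time being the
case $p=\infty$; (2) translating the components of such a mixture cannot
increase its norm; (3) away from time zero, the densities of the normalized
fractional Brownian motion dominate those of the Riemann--Liouville process,
with a constant that does not depend on the number of time points.
\end{abstract}

\section{Introduction}

Fix $H\in(0,1)$ and write $B^H$ for standard fractional Brownian motion in
$\R^d$. Its coordinates are independent centered Gaussian processes, started at
zero, whose increments over $[s,t]$ have variance $|t-s|^{2H}$. Mandelbrot and
Van Ness \cite{MV} represented it through a two-sided Brownian motion $B$ as
\begin{equation}\label{MVN}
B^H(t)=c_H\int_{\R}\big[(t-y)_+^{H-1/2}-(-y)_+^{H-1/2}\big]\,dB(y),
\end{equation}
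where $c_H>0$ is the normalizing constant. Cutting the integral at $y=0$ gives,
for $t\ge0$,
\begin{equation}\label{dec}
\bar B^H(t):=c_H^{-1}B^H(t)=W^H(t)+Z^H(t),\qquad
W^H(t)=\int_0^t(t-y)^{H-1/2}\,dB(y).
\end{equation}
Here $W^H$ is the Riemann--Liouville process, and the remainder $Z^H$ is
independent of it. All these processes are $H$-self-similar.

Let $X$ be one of $B^H,\bar B^H,W^H$, with independent copies $X_1,X_2,\dots$,
and let $\gamma_v$ be the $N(0,vI_d)$ density. For an interval $A\subset[0,1]$
and $p\in\{2,3,\dots,\infty\}$ put
\[
Y_\epsilon^X(A)=\begin{cases}
\displaystyle\int_A\gamma_\epsilon(X(s))\,ds,&p=\infty,\\[3mm]
\displaystyle\int_{\R^d}\prod_{j=1}^p
\Big(\int_A\gamma_\epsilon(X_j(s)-x)\,ds\Big)dx,&p<\infty.
\end{cases}
\]
The limit $Y^X(A)$ as $\epsilon\to0$ is the local time at zero if $p=\infty$,
and the intersection local time of $X_1,\dots,X_p$ over $A^p$ if $p<\infty$. We
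prove below that it exists in every $L^m(\P)$. These are the random variables
studied in \cite{CLRS}, where they are also identified with the values at zero
of continuous occupation densities. We abbreviate $Y^X=Y^X([0,1])$.

For Brownian motion the upper tail of the intersection local time was found by
Chen and Li \cite{CL} and Chen \cite{C}; see the monograph \cite{Ch}. The case
of general $H$ is due to Chen, Li, Rosi\'nski and Shao \cite{CLRS}. They prove
superadditivity for the local time of $B^H$ and subadditivity for the
intersection local time of $W^H$. They then compare the two processes, once for
each functional, in the reproducing kernel Hilbert space of $W^H$. Song
\cite{S} used the same scheme for additive functionals of a single path, and
showed that subadditivity for $W^H$ also covers the local time. Kalbasi and
Mountford \cite{KaM} obtained the limit for local times of a large class of
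Gaussian fields. As they point out, their theorem does not reach the correct
exponent for intersections. For intersection local times we know of no proof
other than the original one.

Several ideas below come from \cite{CLRS}: the exponential weight,
subadditivity for $W^H$, a Gaussian test function, and a Cameron--Martin
comparison after discarding an initial time interval. Writing intersection
moments as $L^p$ norms, and applying the triangle inequality to them, is
familiar from the Markov case \cite{C,Ch}. Our simplification is to run the
entire proof on the densities of $(X(s_1),\dots,X(s_m))$, with $p=\infty$
allowed. One elementary inequality then gives subadditivity, the finiteness of
all moments and half of the comparison. A pointwise bound gives the other half.
We do not need superadditivity, the deconvolution formula for $B^H$, Anderson's
inequality, the description of the reproducing kernel Hilbert space, or the
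theory of local nondeterminism. The proof occupies Sections~\ref{s:tools}
and~\ref{s:LD}. The laws of the iterated logarithm deduced in \cite{CLRS} are
not revisited.

\section{Main results}

Let $q$ be the exponent conjugate to $p$, and set
\[
\kappa=\frac{Hd}{q},\qquad
r=\begin{cases}p,&p<\infty,\\ 1,&p=\infty,\end{cases}\qquad
\theta_0(\kappa)=\kappa\Big(\frac{(1-\kappa)^{1-\kappa}}{\Gamma(1-\kappa)}\Big)^{1/\kappa}.
\]
Thus $r\kappa=Hd(p-1)$ for finite $p$. For $p=\infty$ we have $q=1$ and
$r\kappa=Hd$, and we read $p^{1/p}=p^{q-1}=1$. For $v>0$ put
\[
J_v=v^{d/(2p)}\int_0^\infty(2v+t^{2H})^{-d/2}e^{-t}\,dt .
\]

\begin{theorem}\label{th:W}
If $\kappa<1$, then the limit
\[
\lim_{a\to\infty}a^{-1/(r\kappa)}\log\P\{Y^{W^H}\ge a\}=-\widetilde K
\]
exists, and for every $v>0$
\begin{equation}\label{bounds}
r\,\theta_0(\kappa)\Big(\frac{\pi p^{q-1}}{H}\Big)^{\frac1{2H}}
\le\widetilde K\le
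r\kappa(1-\kappa)^{\frac1\kappa-1}
\Big(\frac{2\pi}{c_H^2q}\Big)^{\frac1{2H}}J_v^{-\frac1\kappa}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:B}
If $\kappa<1$, then
\[
\lim_{a\to\infty}a^{-1/(r\kappa)}\log\P\{Y^{B^H}\ge a\}=-K,
\qquad K=c_H^{1/H}\widetilde K.
\]
\end{theorem}

When $p=\infty$ we have $J_v\to\Gamma(1-Hd)$ as $v\to0$, so that
\[
(\pi c_H^2/H)^{1/(2H)}\theta_0(Hd)\le K\le(2\pi)^{1/(2H)}\theta_0(Hd).
\]
This case is \cite[Theorems 2.1 and 2.2]{CLRS}. The case $p<\infty$ is
\cite[Theorems 2.3 and 2.4]{CLRS}, except that the explicit bounds stated there
need a correction. (We refer to the version dated May 2010.)

The lower bound is printed there with the factor $(1-\kappa)^{1-1/\kappa}$, and
in that form it is false. For $H=1/2$, $d=1$, $p=2$ it equals $6.60\ldots$,
whereas $\widetilde K=3$ by \cite{CL}. The proof in \cite{CLRS} produces the
factor $(1-\kappa)^{1/\kappa-1}$, which gives exactly the lower bound in
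\eqref{bounds}.

The upper bound is printed as
\begin{equation}\label{U}
U=p\kappa(1-\kappa)^{1-\frac1\kappa}\Big(\frac{2\pi}{c_H^2q}\Big)^{\frac1{2H}}
\Big(\int_0^\infty(1+t^{2H})^{-d/2}e^{-t}\,dt\Big)^{-\frac1\kappa}.
\end{equation}
Its proof again produces the exponent $1/\kappa-1$. With that exponent the bound
is false, since it is about $2.01$ in the example above. The cause is a
determinant computation in which conditioning on noisy values of $B^H$ is
replaced by conditioning on exact values. The upper bound in \eqref{bounds} is
the repaired estimate. The larger quantity $U$ is nevertheless a valid bound.
We check this in the Appendix, so that every correct assertion of the four
theorems is recovered. Nothing else depends on the following statement.

\begin{proposition}\label{prop:U}
If $p<\infty$ and $\kappa<1$, then
\[
\widetilde K\le\frac{pd}{4}
\Big(\frac{\pi p^{q-1}\Gamma(2H+1)}{c_H^2}\Big)^{\frac1{2H}}\le U.
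\]
\end{proposition}

In the example the middle term equals $\pi$.

\section{Basic tools}\label{s:tools}

We drop the superscript $H$ from $W^H$, $Z^H$ and $\bar B^H$. For
$s\in(0,\infty)^m$ with distinct coordinates, let $\phi_s^X$ be the density on
$\R^{dm}$ of $X(s):=(X(s_1),\dots,X(s_m))$. It exists because the kernels
$(s_k-\cdot)_+^{H-1/2}$ are linearly independent. Put
\[
g_D^X=\int_D\phi_s^X\,ds,\qquad N_m^X(A)=\|g^X_{A^m}\|_p,\qquad
N_m^X=N_m^X([0,1]),
\]
where $\|\cdot\|_\infty$ means the pointwise supremum. A change of variables and
self-similarity give
\begin{equation}\label{scal}
\|\gamma_v\|_p=(2\pi v)^{-\frac d{2q}}p^{-\frac d{2p}},\qquad
N_m^X([0,t])=t^{(1-\kappa)m}N_m^X,\qquad
N_m^{\bar B}=c_H^{dm/q}N_m^{B^H}.
\end{equation}

\subsection{Comparison of Gaussian mixtures}

\begin{lemma}\label{lem:shift}
For any measurable weight $w\ge0$ and any measurable family $(\mu_s)$ of
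probability measures on $\R^{dm}$,
\[
\Big\|\int w(s)\,(\phi_s^X*\mu_s)\,ds\Big\|_p\le
\Big\|\int w(s)\,\phi_s^X\,ds\Big\|_p .
\]
\end{lemma}

\proof A centered Gaussian density is largest at the origin. This settles
$p=\infty$. For $p<\infty$, expand the $p$-th powers. It is then enough to know
that, for time vectors $s^1,\dots,s^p$ and points $z_1,\dots,z_p\in\R^{dm}$,
\[
\int\prod_{j=1}^p\phi^X_{s^j}(x-z_j)\,dx\le\int\prod_{j=1}^p\phi^X_{s^j}(x)\,dx .
\]
The two sides are the values at $(z_{j+1}-z_j)_{j<p}$ and at the origin of the
density of the centered Gaussian vector
$(X_j(s^j)-X_{j+1}(s^{j+1}))_{j<p}$. \qed

By \eqref{dec}, $\phi_s^{\bar B}$ is the convolution of $\phi_s^W$ with the law
of $Z(s)$. Hence
\begin{equation}\label{B<W}
\Big\|\int w(s)\,\phi_s^{\bar B}\,ds\Big\|_p\le
\Big\|\int w(s)\,\phi_s^W\,ds\Big\|_p .
\end{equation}

\subsection{The remainder $Z^H$}

The next lemma reverses \eqref{B<W} away from time zero. Its last step is
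Borell's symmetrization of the Cameron--Martin formula, in finite dimensions.

\begin{lemma}\label{lem:dom}
For each $\delta\in(0,1)$ there is $b_\delta>0$ such that
$\phi_s^{\bar B}\ge b_\delta\,\phi_s^W$ pointwise, for all $m$ and all
$s\in[\delta,1]^m$ with distinct coordinates.
\end{lemma}

\proof Integration by parts gives
\[
Z(t)=(H-\tfrac12)\int_0^\infty\big[(t+y)^{H-3/2}-y^{H-3/2}\big]B(-y)\,dy .
\]
The boundary terms vanish by the law of the iterated logarithm, which also
permits differentiation under the integral. So $Z$ is almost surely smooth on
$(0,\infty)$. Fix a smooth function $\chi$ that vanishes near $0$ and equals $1$
on $[\delta,1]$, and define the bounded random function
\[
u(y)=\frac1{\Gamma(H+\frac12)\Gamma(\frac32-H)}
\int_0^y(y-x)^{1/2-H}(\chi Z)''(x)\,dx,\qquad 0\le y\le1 .
\]
By the beta integral and Taylor's formula,
\[
\int_0^t(t-y)^{H-1/2}u(y)\,dy=\int_0^t(t-x)(\chi Z)''(x)\,dx=Z(t),
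\qquad \delta\le t\le1 .
\]
Let $C$ be the covariance matrix of $W(s)$, and put $z=Z(s)$,
$\xi=C^{-1}z\in(\R^d)^m$ and $h(y)=\sum_k\xi_k(s_k-y)_+^{H-1/2}$. In
$L^2([0,1];\R^d)$ we have $\xi\cdot z=\langle h,u\rangle$ and
$\xi\cdot z=\xi\cdot C\xi=\|h\|_2^2$. Therefore $\xi\cdot z\le\|u\|_2^2$, and
\[
\tfrac12\big[\phi_s^W(x-z)+\phi_s^W(x+z)\big]
=\phi_s^W(x)\,e^{-\xi\cdot z/2}\cosh(\xi\cdot x)
\ge e^{-\|u\|_2^2/2}\phi_s^W(x).
\]
Since $Z$ is symmetric, the left side has expectation $\phi_s^{\bar B}(x)$. Take
$b_\delta=\E e^{-\|u\|_2^2/2}$. \qed

\subsection{Technical lemmas}

Both lemmas here are standard. We prove them to keep the paper self-contained.

\begin{lemma}\label{lem:mom}
Suppose that $N_m^X<\infty$ for all $m$. Then $Y_\epsilon^X(A)$ converges in
every $L^m(\P)$, and for intervals $A_1,\dots,A_m\subset[0,1]$
\begin{equation}\label{mom}
\E\prod_{k=1}^mY^X(A_k)=\|g^X_{A_1\times\cdots\times A_m}\|_p^{\,r}.
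\end{equation}
\end{lemma}

\proof Write $g=g^X_{A_1\times\cdots\times A_m}$ and
$\psi=\gamma_{\epsilon_1}\otimes\cdots\otimes\gamma_{\epsilon_m}$. By Fubini's
theorem, $\E\prod_kY^X_{\epsilon_k}(A_k)$ equals $\|g*\psi\|_p^p$ if $p<\infty$,
and $(g*\psi)(0)$ if $p=\infty$. In the latter case $g\le g(0)<\infty$, and $g$
is continuous by dominated convergence. So in both cases the expectation tends
to $\|g\|_p^r$ as $\max_k\epsilon_k\to0$. The binomial formula now gives
$\E(Y^X_\epsilon(A)-Y^X_{\epsilon'}(A))^m\to0$ as $\epsilon,\epsilon'\to0$, for
even $m$. Both claims follow. \qed

The second lemma is a case of Kasahara's Tauberian theorem \cite{Ka}; see also
K\"onig and M\"orters \cite[Lemma 2.3]{KM}.

\begin{lemma}\label{lem:taub}
Let $Y\ge0$ and $\tau>0$. If $(\E Y^m/m!^\tau)^{1/m}\to\nu\in(0,\infty)$, then
$a^{-1/\tau}\log\P\{Y\ge a\}\to-\tau\nu^{-1/\tau}$ as $a\to\infty$.
\end{lemma}

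\proof Put $\Xi=\tau(Y/\nu)^{1/\tau}$. By Stirling's formula and the
monotonicity of $L^x(\P)$ norms, $\E\Xi^x=(x/e)^xe^{o(x)}$ for real
$x\to\infty$. Markov's inequality gives $\P\{\Xi\ge x\}\le e^{-x+o(x)}$.
Conversely, for $\epsilon\in(0,1)$,
\[
\E\big[\Xi^x;\,|\Xi-x|>\epsilon x\big]
\le\sum_{\pm}\frac{\E\Xi^{(1\pm\epsilon)x}}{((1\pm\epsilon)x)^{\pm\epsilon x}}
=(x/e)^xe^{o(x)}\sum_\pm\big((1\pm\epsilon)e^{\mp\epsilon}\big)^x
=o(\E\Xi^x).
\]
Hence $\E\Xi^x\le2((1+\epsilon)x)^x\,\P\{\Xi\ge(1-\epsilon)x\}$ for large $x$.
As $\epsilon$ is arbitrary, $\P\{\Xi\ge x\}=e^{-x+o(x)}$. \qed

\section{Large deviations for local times and intersection local times}
\label{s:LD}

\subsection{Proof of Theorem \ref{th:W} -- subadditivity argument}

Define
\[
F_m^X=\int_{(0,\infty)^m}e^{-\max s}\phi_s^X\,ds
=\int_0^\infty e^{-t}g^X_{[0,t]^m}\,dt,\qquad
\rho_m=\frac{\|F_m^W\|_p}{m!}.
\]
We first show that
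\begin{equation}\label{sub}
\rho_{m+n}\le\rho_m\rho_n .
\end{equation}
Split the integral defining $F^W_{m+n}$ according to which $m$ of the times are
the smallest. Up to a permutation of the variables, each of the
$\binom{m+n}{m}$ pieces is the function
\[
\Psi(x,y)=\int_{(0,\infty)^m}\int_{(0,\infty)^n}
e^{-\max s}e^{-\max t}\,\phi^W_{(s,\sigma+t)}(x,y)\,dt\,ds,
\qquad\sigma=\max s .
\]
Cutting the stochastic integral at $\sigma$ gives $W(\sigma+t)=W'(t)+V(t)$,
where $W'$ is a copy of $W$ independent of $(W(s),V)$. Thus
\[
\phi^W_{(s,\sigma+t)}(x,y)=\phi^W_s(x)\,(\phi^W_t*\mu_{s,t,x})(y),
\]
with $\mu_{s,t,x}$ the Gaussian conditional law of $V(t)$ given $W(s)=x$. Fix
$x$. Minkowski's inequality in $s$ and Lemma \ref{lem:shift} in $t$ yield
$\|\Psi(x,\cdot)\|_p\le F_m^W(x)\|F_n^W\|_p$. So
$\|\Psi\|_p\le\|F_m^W\|_p\|F_n^W\|_p$, and summing over the pieces proves
\eqref{sub}.

Since $\phi^W_t=\gamma_{t^{2H}/(2H)}$, Minkowski's inequality and \eqref{scal}
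show that $\rho_1$ is finite. Hence every $\rho_m$ is finite, and by Fekete's
lemma the limit
\begin{equation}\label{rho-up}
\rho:=\lim_{m\to\infty}\rho_m^{1/m}\le\rho_1\le
(H/\pi)^{\frac d{2q}}p^{-\frac d{2p}}\,\Gamma(1-\kappa)
\end{equation}
exists.

To bound $\rho$ from below, let $0=s_0<s_1<\cdots<s_m$. The integral
$\int\phi_s^{B^H}\gamma_v^{\otimes m}$ is the density at the origin of the
vector $\eta_k=B^H(s_k)+\sqrt v\,\zeta_k$, $1\le k\le m$, where the $\zeta_k$
are independent standard normal vectors. Passing to the differences
$\eta_k-\eta_{k-1}$, with $\eta_0=0$, preserves the covariance determinant. So
Hadamard's inequality gives
\[
\int\phi_s^{B^H}\gamma_v^{\otimes m}\ge
\prod_{k=1}^m\big[2\pi\big(2v+(s_k-s_{k-1})^{2H}\big)\big]^{-d/2}.
\]
Integrate against $e^{-s_m}$ and use H\"older's inequality to get
\[
\|F_m^{B^H}\|_p\,\|\gamma_v\|_q^m\ge
m!\Big((2\pi)^{-d/2}\int_0^\infty(2v+t^{2H})^{-d/2}e^{-t}\,dt\Big)^m .
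\]
By \eqref{B<W}, $m!\,\rho_m\ge\|F_m^{\bar B}\|_p=c_H^{dm/q}\|F_m^{B^H}\|_p$.
Since $\|\gamma_v\|_q=(2\pi v)^{-d/(2p)}q^{-d/(2q)}$, we conclude that
\begin{equation}\label{rho-low}
\rho\ge\Big(\frac{c_H^2q}{2\pi}\Big)^{\frac d{2q}}J_v>0 .
\end{equation}

It remains to remove the exponential weight. Put $\beta=(1-\kappa)m$. We have
$F_m^W\ge e^{-\beta}g^W_{[0,\beta]^m}$ pointwise, while
$\|F_m^W\|_p\le\int_0^\infty e^{-t}N_m^W([0,t])\,dt$. By \eqref{scal},
\[
(\beta/e)^\beta N_m^W\le m!\,\rho_m\le\Gamma(1+\beta)N_m^W .
\]
In particular $N_m^W<\infty$, and Stirling's formula gives
\begin{equation}\label{limN}
\lim_{m\to\infty}\big(N_m^W/m!^\kappa\big)^{1/m}=\rho\,(1-\kappa)^{-(1-\kappa)} .
\end{equation}
Now $\E(Y^W)^m=(N_m^W)^r$ by Lemma \ref{lem:mom}. Lemma \ref{lem:taub} with
$\tau=r\kappa$ proves that the limit in the theorem exists, with
\begin{equation}\label{K}
\widetilde K=r\kappa(1-\kappa)^{1/\kappa-1}\rho^{-1/\kappa}.
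\end{equation}
Inserting \eqref{rho-up} and \eqref{rho-low} gives \eqref{bounds}. \qed

The process $W^H$ also makes sense for $1\le H<q$, where $c_H$ is undefined. In
that range $d=1$ and $H<2$. The limit and its lower bound persist, because
$H<1$ was used only to show that $\rho>0$. To see this last point, take
$\eta_k=W(s_k)+\zeta_k$ and keep only those $s$ whose gaps $s_k-s_{k-1}$ lie in
$[1,2]$. For $k\ge3$, subtract from $\eta_k$ its linear extrapolation from
$(s_{k-2},\eta_{k-2})$ and $(s_{k-1},\eta_{k-1})$. The resulting kernel is
$O((1+s_k-y)^{H-5/2})$, so all the variances are uniformly bounded. Hadamard's
inequality then gives $\rho>0$ as before.

\subsection{Proof of Theorem \ref{th:B} -- comparison argument}

Fix $\delta\in(0,1)$. By \eqref{mom} and H\"older's inequality,
$\|g^W_{A_1\times\cdots\times A_m}\|_p\le\prod_kN_m^W(A_k)^{1/m}$. Summing over
$A_k\in\{[0,\delta],[\delta,1]\}$ and taking $m$-th roots, we obtain
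\[
(N_m^W)^{1/m}\le N_m^W([0,\delta])^{1/m}+N_m^W([\delta,1])^{1/m}.
\]
The first term on the right equals $\delta^{1-\kappa}(N_m^W)^{1/m}$. With
\eqref{B<W} and Lemma \ref{lem:dom}, this gives
\[
N_m^W\ge N_m^{\bar B}\ge b_\delta N_m^W([\delta,1])
\ge b_\delta(1-\delta^{1-\kappa})^mN_m^W .
\]
Take $m$-th roots, let $m\to\infty$, and then let $\delta\to0$. It follows that
\eqref{limN} holds with $\bar B$ in place of $W$. By \eqref{scal} it holds for
$B^H$, with $\rho$ replaced by $c_H^{-d/q}\rho$. Lemmas \ref{lem:mom} and
\ref{lem:taub} now give the limit, and \eqref{K} shows that
$K=c_H^{d/(q\kappa)}\widetilde K=c_H^{1/H}\widetilde K$. \qed

\section{Appendix}

We prove Proposition \ref{prop:U}. Put
$\Lambda=(\pi p^{q-1}\Gamma(2H+1)/c_H^2)^{1/(2H)}$, and let $T,T'$ be
independent standard exponential variables.

\medskip\noindent\textbf{Proof of the first inequality.} We use the usual
change-of-measure lower bound. Fix $\lambda,t>0$. Let $Q$ be the law under which
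the driving process satisfies $dB=-\lambda B\,ds+d\widetilde B$ on $[0,t]$, with
$\widetilde B$ a Brownian motion. By Girsanov's theorem, its entropy relative to
$\P$ is $\frac{\lambda^2}2\int_0^t\E_Q|B(s)|^2ds\le d\lambda t/4$. Under $Q$,
\[
W(s)=\int_0^sk(s-y)\,d\widetilde B(y),\qquad
k(x)=x_+^{H-1/2}-\E(x-T/\lambda)_+^{H-1/2}.
\]
So each coordinate of $W(s)$ has variance at most $v:=\|k\|_2^2$. By
\eqref{MVN}, $c_H^2v$ is the variance of one coordinate of
$\int_0^\infty e^{-y}B^H(-y/\lambda)\,dy$. As $|T-T'|$ has the law of $T$,
\[
c_H^2v=\tfrac12\lambda^{-2H}\,\E\big[T^{2H}+T'^{2H}-|T-T'|^{2H}\big]
=\tfrac12\lambda^{-2H}\Gamma(2H+1).
\]
The function $f=(\gamma_v/\|\gamma_v\|_p)^{p-1}$ is radially decreasing and has
$\|f\|_q=1$. Hence
$\E_Qf(W(s))\ge\int f\gamma_v=\|\gamma_v\|_p=(\lambda/\Lambda)^\kappa$. For
$z>0$, Jensen's inequality gives
\[
\log\E\,e^{z\int_0^tf(W(s))ds}\ge t\big[z(\lambda/\Lambda)^\kappa-d\lambda/4\big].
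\]
On the other hand, if $z<1/\rho$, then
\[
\int_0^\infty e^{-t}\,\E\,e^{z\int_0^tf(W(s))ds}\,dt
=1+\sum_{m\ge1}\frac{z^m}{m!}\int F_m^Wf^{\otimes m}
\le1+\sum_{m\ge1}z^m\rho_m<\infty .
\]
Therefore $\rho\ge(\lambda/\Lambda)^\kappa/(1+d\lambda/4)$. Choose
$d\lambda/4=\kappa/(1-\kappa)$ and apply \eqref{K} to get
$\widetilde K\le pd\Lambda/4$. \qed

\noindent\textbf{Proof of the second inequality.} Put $b=1/(2H)>1/2$, so that
$d=2qb\kappa$, and set
\[
G(b)=\Gamma(1+1/b)^b=(\E T^{1/b})^b,\qquad h(x)=qp^{q-1}(1+x)^{-q}.
\]
In \eqref{U} use $(1-\kappa)^{1-1/\kappa}\ge1$, Jensen's inequality for the
power $1/\kappa$, and $q\le2$. This gives
\begin{equation}\label{ratio}
\frac{pd\Lambda}{4U}\le b\,2^{-b}G(b)\,\E\,h(T^{1/b})^b .
\end{equation}
The weighted arithmetic--geometric mean inequality shows that $h(x)\le1/x$. In
particular $h(1)\le1$, whence $h(x)\le4(1+x)^{-2}$ for $x\le1$. Put
$\omega(t)=(2/(1+t^{1/b}))^{2b}$. The power mean inequality gives
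$\omega(t)\ge2/(1+t^2)$, so
\[
\E\,h(T^{1/b})^b\le\int_0^1\omega(t)\,dt
-\int_0^1\frac{2(1-e^{-t})}{1+t^2}\,dt+\int_1^\infty\frac{e^{-t}}t\,dt .
\]
The last two integrals are $0.521\ldots$ and $0.219\ldots$ The first is a beta
integral, equal to $\sqrt\pi\,\Gamma(b+1)/\Gamma(b+\frac12)$. Watson \cite{Wa}
proved that $\Gamma(b+1)/\Gamma(b+\frac12)\le\sqrt{b+1/\pi}$ for $b\ge0$. Thus
\[
\E\,h(T^{1/b})^b\le\sqrt{\pi b+1}-0.3\le1.14+0.64\,b\le1.35\,e^{0.3b}.
\]
By H\"older's inequality $G$ is decreasing and log-convex, and its values at
$\frac12,1,2$ are $\sqrt2,1,\pi/4$. So $G(b)$ is at most $2^{1-b}$,
$(\pi/4)^{b-1}$ and $\pi/4$ on $[\frac12,1]$, $[1,2]$ and $[2,\infty)$,
respectively. Since $be^{-cb}\le1/(ec)$ for $c>0$, the right side of
\eqref{ratio} is bounded on these three ranges by
\[
\frac{2.7}{e(\log4-0.3)}<0.92,\qquad
\frac{5.4/\pi}{e(\log(8/\pi)-0.3)}<0.997,\qquad
\frac{1.35\,\pi/4}{e(\log2-0.3)}<0.993 .
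\]
Hence $pd\Lambda/4\le U$. \qed

\end{document}
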